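\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem*{main}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Bochner theorem on the torus]{A Bochner theorem on the torus\\ for the sieved Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CMV Laurent polynomials of the sieved Jacobi weight on the circle are known to satisfy a first order eigenvalue equation of Dunkl type. We find all positive measures, on a torus of any dimension, that admit an equation of this kind. We assume that a single Dunkl operator, with generic constant leading part and arbitrary rational coefficients, preserves the space of orthogonal Laurent polynomials of each degree. The degree may be measured by any norm. The measure is then the product of a sieved Jacobi weight attached to a root system and of one-variable weights from two sporadic families, and every such product occurs. The CMV polynomials themselves are eigenfunctions exactly when there is no sporadic factor, and the operator is then determined by its leading part.
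\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to find the full extent of the first order eigenvalue equation that Vinet and Zhedanov obtained in \cite{VZ} for the sieved Jacobi polynomials. We leave the number of variables, the measure, the reflections and the coefficients of the operator unspecified, and we determine all the measures that can occur.

On the unit circle, orthogonalizing $1,z,z^{-1},z^2,\dots$ gives the CMV Laurent polynomials \cite{CMV}, which always obey a five-term recurrence relation. Gr\"unbaum and Vel\'azquez \cite{GV} proved that they are eigenfunctions of a differential operator only for the Lebesgue measure. Borrego-Morell \cite{BM} has extended this to quasi-definite functionals. Reflections change the situation. It is shown in \cite{VZ0} for $N=1$, and in \cite{VZ} (see also \cite{VZ2}) for all $N$, that the CMV polynomials of the sieved Jacobi weight
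\begin{equation}\label{circle}
|1-z^N|^{2a}\,|1+z^N|^{2b},\qquad a,b>-\tfrac12,
\end{equation}
are eigenfunctions of an operator $z\partial_z+\sum_jA_j(z)(1-R_j)$. Here the $A_j$ are rational and $R_jf(z)=f(e^{2\pi ij/N}/z)$.

The conclusion of \cite{VZ} asks which operators of Dunkl type have orthogonal polynomials as eigenfunctions. For first order operators with one reflection on the real line, the answer is in \cite{VZB}. In several variables many examples are known. Cherednik's operators \cite{Ch} are diagonalized by Opdam's nonsymmetric Jacobi polynomials \cite{Op}. Commuting operators whose reflections involve roots of unity were constructed by Dunkl and Opdam \cite{DO} in type $A$ and by Cramp\'e and Young \cite{CY} in type $BC$. We know of no published result that derives the measure from the existence of such an operator in several variables.

Our main theorem does this in every dimension. The measures that occur are products of two kinds of factors. The first is, up to translation,
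\begin{equation}\label{root}
\prod_{\alpha\in R_+}|1-z^\alpha|^{2k_\alpha}.
\end{equation}
Here $R$ is a root system contained in the lattice of exponents, and its Weyl group preserves that lattice and the degree. Sieving corresponds to replacing $R$ by $NR$. The second kind is
\begin{equation}\label{spor}
w^{\epsilon}_b(z)=|1-z|^{2\epsilon}\,|1-z^3|^{-6b}\,|1+z^3|^{2b},\qquad \epsilon=\pm1 .
\end{equation}
Only one operator is assumed to exist. We do not assume that its eigenvalues are real, that its reflections generate a finite group, or that the measure has a density or any symmetry.

Section 2 fixes the setting. Sections 3 and 4 give the operators for \eqref{root} and \eqref{spor}. The classification theorem is stated in Section 5 and proved in Sections 5 and 6. Section 7 supplies the recurrence relations and the second order equation for \eqref{root}. Special cases are described in Section 8, and Section 9 indicates what remains open.

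\section{Laurent polynomials, mirrors and Dunkl operators}

Let $X$ be a lattice of full rank in a real vector space $V$ of dimension $r$, and let $\|\cdot\|$ be any norm on $V$. The linear isometries of this norm form a compact group. We fix a scalar product $\ip{\cdot}{\cdot}$ invariant under that group, denote its length by $|\cdot|$, and extend it bilinearly to $V_\C$. On the torus $T=V/2\pi X^*$ put
\[
z^\lambda=e^{i\ip{\lambda}{x}},\qquad \partial_\xi z^\lambda=\ip{\lambda}{\xi}z^\lambda\qquad(\lambda\in X,\ \xi\in V_\C).
\]
The vector $\xi$ is \emph{generic} if $\ip\lambda\xi\ne0$ for all $\lambda\in X\setminus\{0\}$. The flow lines of a real generic $\xi$ are dense in $T$, so a rational function annihilated by $\partial_\xi$ is constant. For a rational function $F$, we write $\bar F$ for the rational function equal to its complex conjugate on $T$.

A subset of $T$ is \emph{small} if some nonzero Laurent polynomial vanishes on it. Throughout, $\mu$ is a finite positive measure on $T$ that is not carried by a small set. Equivalently, $(f,g)=\int f\bar g\,d\mu$ is positive definite on Laurent polynomials. In particular, if $F$ is rational and $F\mu=0$ outside a small set, then $F=0$.

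The polynomials of degree at most $t$, and the orthogonal polynomials of degree $t$, form the spaces
\[
\cP_t=\operatorname{span}\{z^\lambda:\|\lambda\|\le t\},\qquad
\cV_t=\cP_t\ominus\operatorname{span}\{z^\lambda:\|\lambda\|<t\}.
\]
A symmetric operator that preserves every $\cP_t$ preserves every $\cV_t$.

Fix a generic $v\in V$. Order the monomials by increasing $|\lambda|$, and those of equal length by decreasing $\ip\lambda v$. The Gram--Schmidt process gives the \emph{CMV polynomials}
\[
E_\lambda=z^\lambda+\text{earlier monomials}.
\]
For $r=1$ and $v>0$, the polynomials $E_n$ and $E_{-n}$ are the $\psi_{2n-1}$ and $\psi_{2n}$ of \cite{VZ}.

A \emph{reflection} is an affine map $s:T\to T$ of order two that fixes a hypersurface pointwise. We use the same letter for its action on functions and measures and for its linear part. Thus $sz^\lambda=\psi_s(\lambda)z^{s\lambda}$ for a character $\psi_s$ of $X$. A \emph{Dunkl operator with vector $\xi\in V_\C$} is an operator
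\begin{equation}\label{D}
D=\partial_\xi+\sum_{s\in S}A_s\,(1-s),
\end{equation}
where $S$ is a finite set of reflections and the $A_s$ are nonzero rational functions. An additional multiplication term would give nothing new, since it must be constant if $D$ preserves $\cP_0$.

Let $\alpha\in X$ be a primitive vector with $\ip\alpha v>0$, such that the orthogonal reflection along $\alpha$ preserves $X$ and $\|\cdot\|$. Write $\alpha^\vee=2\alpha/|\alpha|^2$. A \emph{mirror} with normal $\alpha_H=\alpha$ is a set $H=\{\chi_H=1\}$, where $\chi_H=cz^\alpha$ and $|c|=1$. The corresponding reflection is
\[
s_Hz^\lambda=z^\lambda\chi_H^{-\ip{\lambda}{\alpha^\vee}} .
\]
Every reflection whose linear part preserves the norm has this form. If $\ip X{\alpha^\vee}=\Z$, the fixed set of $s_H$ is $H$. Otherwise $\ip X{\alpha^\vee}=2\Z$, the reflection $s_H$ has the two mirrors $\chi_H=\pm1$, and
\begin{equation}\label{split}
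X=\Z\alpha\oplus(X\cap\alpha^\perp).
\end{equation}

Two different reflections $s_H,s_{H'}$ agree only in codimension two, even on the complexified torus. Indeed, if $H$ and $H'$ are parallel, they agree nowhere. If not, apply both to $z^\lambda$ with $\lambda=\alpha_H+s_{H'}\alpha_H$. This shows that $\chi_H$ takes finitely many values on the set where they agree, and the same is true of $\chi_{H'}$.

Put
\[
c_H=\frac{\chi_H+1}{\chi_H-1},\qquad
\nabla_H=\frac{1}{1-\chi_H^{-1}}(1-s_H)=\frac{1+c_H}{2}(1-s_H).
\]
We have $\bar c_H=s_Hc_H=-c_H$ and $\partial_\xi\log|1-\chi_H|^2=\ip{\alpha_H}\xi c_H$. With $n=\ip\lambda{\alpha_H^\vee}$,
\begin{equation}\label{nabla}
\nabla_Hz^\lambda=
\begin{cases}
z^\lambda\sum_{j=0}^{n-1}\chi_H^{-j},&n>0,\\[2pt]
-z^\lambda\sum_{j=1}^{|n|}\chi_H^{j},&n\le0.
\end{cases}
\end{equation}
All exponents on the right lie on the segment from $\lambda$ to $s_H\lambda$. Hence $\nabla_H$ preserves every $\cP_t$. The exponent $s_H\lambda$ occurs only when $n<0$, so $\nabla_H$ is also triangular in the CMV order. As a divided difference, $\nabla_H$ is continuous from $C^1(T)$ to $C(T)$, and $\nabla_Hf=\partial_{\alpha_H^\vee}f$ on $H$.

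Finally, suppose that $\xi$ is real and that a weight $w$ satisfies
\begin{equation}\label{sym}
\partial_\xi\log w=\sum_s(A_s-\bar A_s),\qquad s(A_sw)=\bar A_sw\quad(s\in S).
\end{equation}
Expanding both sides then gives
\begin{equation}\label{green}
w\,\bigl(\bar g\,Df-f\,\overline{Dg}\bigr)=\partial_\xi(wf\bar g)-\sum_s(1-s)\bigl(A_sw\,\bar g\,sf\bigr).
\end{equation}

\section{Sieved Jacobi weights and their eigenvalue problem}

For a finitely supported real function $k$ on the set of mirrors, define
\begin{equation}\label{wk}
w_k=\prod_H|1-\chi_H|^{2k_H},\qquad
D_\xi=\partial_\xi+\sum_Hk_H\ip{\alpha_H}{\xi}\nabla_H .
\end{equation}
We call $w_k$ a \emph{sieved Jacobi weight} if it is integrable and $s_Hw_k=w_k$ whenever $k_H\neq0$. These weights are listed by root systems, which may be empty, reducible or nonreduced and need not span $V$.

\begin{pr}\label{P1}
Up to translation, the sieved Jacobi weights are the integrable weights \eqref{root}, where $R\subset X$ is a root system whose Weyl group $W$ preserves $X$ and $\|\cdot\|$, and $\alpha\mapsto k_\alpha$ is real and $W$-invariant.
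\end{pr}

\begin{proof}
The function $|1-z^\alpha|$ is the product of the $|1-\chi_H|$ over the components $H$ of $\{z^\alpha=1\}$. The weight \eqref{root} is invariant under the affine Weyl group of $R$. So it is a sieved Jacobi weight whenever it is integrable.

Conversely, lift the mirrors with $k_H\ne0$ to $V$. We get a periodic, locally finite family of hyperplanes that is stable under its own reflections. On the span of the normals, the group generated by these reflections is discrete and contains a lattice of translations of full rank. By \cite[Ch.~V, \S3 and Ch.~VI, \S2.5]{Bou}, after a change of origin such a family consists of the hyperplanes $\ip\alpha x=2\pi n$, with $n\in\Z$ and $\alpha$ in a reduced root system $R$. Periodicity gives $R\subset X$.

The exponent $k(\alpha,n)$ of such a hyperplane is invariant under the affine Weyl group. It therefore depends only on $W\alpha$ and on $n$ modulo $2$. Put $k_\alpha=k(\alpha,1)$. If $k(\alpha,0)\ne k(\alpha,1)$, then $\ip\alpha{\beta^\vee}$ is even for all $\beta\in R$, and periodicity gives $\alpha/2\in X$. In that case adjoin the root $\alpha/2$, with $k_{\alpha/2}=k(\alpha,0)-k(\alpha,1)$.
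\end{proof}

The next statement is the existence part of our theorem for these weights. It covers the operators of \cite{Ch,DO,CY}. The proof is the argument by triangularity and symmetry used by Heckman \cite{He} and Opdam \cite{Op}.

\begin{pr}\label{P2}
Let $d\mu=w_k\,dx$ with $w_k$ a sieved Jacobi weight. Then $D_\xi$ is symmetric for real $\xi$. For all $\xi$, it preserves every $\cV_t$ and
\begin{equation}\label{eig}
D_\xi E_\lambda=\ip{\tilde\lambda}{\xi}E_\lambda,\qquad
\tilde\lambda=\lambda+\sum_{H:\,\ip{\lambda}{\alpha_H}>0}k_H\alpha_H .
\end{equation}
\end{pr}

\begin{proof}
By linearity we may take $\xi$ real. The conditions \eqref{sym} follow from the properties of $c_H$ and the invariance of $w_k$.

Replace every nonzero $k_H$ by $k_H+\tau$. For large $\tau$ the weight is $C^1$ and the functions $A_sw$ are bounded. Integrating \eqref{green} then gives $(D_\xi f,g)=(f,D_\xi g)$. Both sides are real analytic in $\tau>0$ and continuous at $\tau=0$, so the equality holds at $\tau=0$.

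A symmetric triangular operator is diagonal in the Gram--Schmidt basis. Its diagonal entries are read from \eqref{nabla}.
\end{proof}

\section{Two sporadic families}

On the circle, the mirrors are the points $\zeta$, and $c_\zeta=(z+\zeta)/(z-\zeta)$. We call \eqref{spor} a \emph{sporadic weight} when $b\ne0$ and the weight is integrable, that is, when
\[
\epsilon=1,\quad -\tfrac12<b<\tfrac16,\quad b\ne0,
\qquad\text{or}\qquad
\epsilon=-1,\quad -\tfrac12<b<-\tfrac16 .
\]
Let $\omega=e^{2\pi i/3}$. The exponents of this weight are $k_1=\epsilon-3b$, $k_{\omega^{\pm1}}=-3b$ and $k_{-\omega^j}=b$. It is not invariant under the reflection that fixes $\omega$, so it is not a sieved Jacobi weight.

For $j=0,\pm1$, put $R_jf(z)=f(\omega^{2j}/z)$ and
\begin{equation}\label{Dspor}
A_j=\tfrac12\bigl(k_{\omega^j}c_{\omega^j}+b\,c_{-\omega^j}\bigr)-i\sqrt3\,\epsilon jb,\qquad
D^\epsilon_b=z\partial_z+\sum_{j=-1}^1A_j(1-R_j).
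\end{equation}

\begin{pr}\label{P3}
For a sporadic weight, $D^\epsilon_b$ is symmetric and preserves every $\cV_n$. Its eigenvalues on $\cV_n$, $n\geq1$, are
\[
\pm\sqrt{(n+\epsilon)(n-6b)}\quad\text{if } n\equiv\epsilon \pmod 3,\qquad
\pm\sqrt{n(n+\epsilon-6b)}\quad\text{otherwise}.
\]
\end{pr}

\begin{proof}
The operator is a linear combination of $z\partial_z$, the $\nabla_\zeta$ and the $1-R_j$, so it preserves $\cP_n$. Write $w=w_b^\epsilon$. We have $\bar A_j=-A_j$ and $2\sum_jA_j=z\partial_z\log w$. To obtain \eqref{sym} it remains to see that $A_jw$ is odd under $R_j$. This is clear for $j=0$. For $j=\pm1$, put $z=\omega^je^{i\phi}$, so that $R_j$ is $\phi\mapsto-\phi$. Then
\[
A_j=\frac{ib}{\sin\phi}\bigl(2+\cos\phi-\epsilon j\sqrt3\sin\phi\bigr),\qquad
|1-z|^2=2+\cos\phi+j\sqrt3\sin\phi .
\]
So $A_j|1-z|^{2\epsilon}$ is odd in $\phi$, and the other factors of $w$ are even.

Integrate \eqref{green} over the circle, with arcs of length $2\delta$ centred at the sixth roots of unity removed. This domain is invariant under the $R_j$, so the reflection terms contribute nothing. Near each removed point $\zeta$ we have $wf\bar g=|\phi|^{2k_\zeta}h(\phi)$, where $z=\zeta e^{i\phi}$ and $h$ is smooth. The two boundary terms at $\zeta$ therefore add up to $O(\delta^{2k_\zeta+1})$, which tends to $0$. This proves symmetry.

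Modulo $\cP_{n-1}$ we have $D_b^\epsilon z^n=d_nz^n+f_nz^{-n}$, where
\[
d_n=n+\sum_jA_j(\infty)=n+\frac\epsilon2-3b,\qquad f_n=-\sum_j\omega^{2jn}A_j(0).
\]
Since $A_j(0)=-2b\,\omega^{\epsilon j}+\delta_{j0}(3b-\epsilon/2)$, we get $f_n=\epsilon/2+3b$ if $n\equiv\epsilon\pmod 3$, and $f_n=\epsilon/2-3b$ otherwise. The operator anticommutes with $R_0$, because $R_0A_j=-A_{-j}$. Its eigenvalues on $\cV_n$ are thus $\pm(d_n^2-f_n^2)^{1/2}$.
\end{proof}

\section{The classification theorem}

We can now state the main result.

\begin{main}
Let $\mu$ be a finite positive measure on $T$ that is not carried by a small set.

{\rm(A)} Let $\|\cdot\|$ be any norm. There is a Dunkl operator with generic vector that preserves every $\cV_t$ if and only if
\begin{equation}\label{answer}
d\mu=C\,w_k\prod_{i=1}^m w^{\epsilon_i}_{b_i}(\chi_{H_i})\,dx,\qquad C>0,\quad m\ge0 .
\end{equation}
Here the $w^{\epsilon_i}_{b_i}$ are sporadic weights, the $H_i$ are mirrors for which there is an orthogonal decomposition $X=X_0\oplus\Z\alpha_{H_1}\oplus\dots\oplus\Z\alpha_{H_m}$, and $w_k$ is a sieved Jacobi weight whose mirrors have their normals in $X_0$.

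{\rm(B)} Let $\|\cdot\|=|\cdot|$. The CMV polynomials $E_\lambda$ are eigenfunctions of a Dunkl operator with generic vector if and only if $d\mu=Cw_k\,dx$ for a sieved Jacobi weight $w_k$. In that case the Dunkl operators, generic or not, that have all the $E_\lambda$ as eigenfunctions are exactly the $D_\xi$, $\xi\in V_\C$.
\end{main}

\begin{remark}
The hypothesis holds when there are $r$ Dunkl eigenoperators with linearly independent vectors, since some linear combination of them is generic. Genericity cannot simply be omitted: $z_1\partial_{z_1}$ preserves the $\cV_t$ for the product of $dx_1$ with any measure in the other variables.
\end{remark}

Sufficiency follows from Propositions \ref{P2} and \ref{P3}. For \eqref{answer}, the torus and the measure are products. Take a real linear combination, with generic vector, of the $D_\xi$ with $\xi\in\R X_0$ and of the operators \eqref{Dspor} in the variables $\chi_{H_i}$. It is symmetric and preserves every $\cP_t$.

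We turn to necessity, beginning with the constraints that do not involve $\mu$.

\begin{lemma}\label{L1}
Suppose that the operator \eqref{D} preserves every $\cP_t$. Then:
\begin{enumerate}
\item[(i)] the linear part of each $s\in S$ preserves the norm;
\item[(ii)] on the complexified torus, $A_s$ has poles only along the mirrors of $s$, and these poles are simple;
\item[(iii)] if all the $A_s$ are Laurent polynomials, they are constants.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a common denominator of the $A_s$, with $Q=1$ in case (iii). Fix $s\in S$ and a monomial $z^\gamma$ of $QA_s$. Take $u\in V$ such that $u$ and its images under the different linear parts occurring in $S$ are all distinct. Such $u$ are dense in $V$.

Let $\lambda=tu+O(1)$ with $t$ large. The coefficient of $z^{s\lambda+\gamma}$ in $Q\,Dz^\lambda$ then comes only from those $s'\in S$ with the same linear part as $s$. It is a fixed nontrivial linear combination of the distinct characters $\psi_{s'}(\lambda)$. These characters are linearly independent on some finite set $F\subset X$, hence on every translate of $F$. So we can choose $\lambda=tu+O(1)$, with $t\to\infty$, for which the coefficient is not zero.

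It follows that $\|s\lambda\|\le\|\lambda\|+O(1)$, and so $\|su\|\le\|u\|$. As $s^2=1$, this proves (i).

In case (iii) we get more precisely $\|s\lambda+\gamma\|\le\|\lambda\|=\|s\lambda\|$. Suppose $\gamma\ne0$, and choose $u$ so that $y=s\lambda/t$ is close to $\gamma$. The convex function $h\mapsto\|y+h\gamma\|$ is smaller at $-1$ than at $0$, so it is strictly increasing for $h\ge0$. Taking $h=1/t$ gives a contradiction.

For (ii), let $\pi$ be an irreducible Laurent polynomial and $Z$ its complex zero set. By (i) and Section 2, no two elements of $S$ agree on $Z$. In particular at most one of them, $s_0$, fixes $Z$ pointwise. If it exists, $Z$ is the complexification of a mirror $H$ of $s_0$, and we write $A_{s_0}(1-s_0)=A'\nabla_H$.

Suppose that the largest pole order $n$ along $Z$ of $A'$ and of the $A_s$, $s\ne s_0$, is positive. Restrict $\pi^nz^{-\lambda}Dz^\lambda$ to $Z$. We obtain a nontrivial linear relation, over the function field of $Z$, among the following functions of $\lambda$:
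\[
\ip{\lambda}{\alpha_H^\vee}\quad(\text{if $s_0$ exists}),\qquad
1-(z^{-\lambda}sz^\lambda)|_Z\quad(s\ne s_0).
\]
The maps $\lambda\mapsto(z^{-\lambda}sz^\lambda)|_Z$ are distinct nontrivial characters. This contradicts the linear independence of exponential polynomials.
\end{proof}

Assume from now on that $D$ preserves every $\cV_t$. These spaces are finite-dimensional, so $D$ has an adjoint $D^*$ on Laurent polynomials, which preserves them as well. By Lemma \ref{L1}, $D$ is continuous from $C^1(T)$ to $C(T)$. Put
\[
\tilde A_s=s\bar A_s,\qquad r_s=A_s/\tilde A_s,\qquad B=\sum_s(A_s-\bar A_s).
\]
Let $U$ be the set of $y\in T$ such that $y$ and the points $sy$, $s\in S$, are all distinct. Its complement consists of the mirrors of $S$ and a set of codimension two. It is contained in finitely many mirrors parallel to those of $S$.

Passing to the adjoint in order to make the eigenvalues real is an idea used in \cite{GV} for differential operators on the circle. Here it takes the following form.

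\begin{lemma}\label{L2}
The adjoint $D^*$ is a Dunkl operator with vector $\bar\xi$. If $\xi$ is real and $D^*=D$, then, as distributions on $U$,
\begin{equation}\label{pearson}
\tilde A_s\,s\mu=A_s\,\mu\quad(s\in S),\qquad \partial_\xi\mu=B\mu .
\end{equation}
\end{lemma}

\begin{proof}
For a Laurent polynomial $g$, the identity $(D^*g,f)=(g,Df)$ extends by density to all $f\in C^1(T)$. Taking $f$ supported in $U$, we get on $U$
\begin{equation}\label{adj0}
(D^*g)\mu=\partial_{\bar\xi}(g\mu)+\sum_s\bigl(\bar A_s\,g\,\mu-\tilde A_s\,(sg)\,s\mu\bigr).
\end{equation}
We have $D^*1=0$, because $\cV_0=\C$ and $D1=0$. Subtracting $g$ times the case $g=1$ leaves
\begin{equation}\label{adj1}
(D^*g-\partial_{\bar\xi}g)\,\mu=\sum_s(g-sg)\,\tilde A_s\,s\mu .
\end{equation}

Given $y\in U$, choose Laurent polynomials $g_{s'}$, $s'\in S$, with $g_{s'}(y)=0$ and $g_{s'}(sy)=\delta_{ss'}$. The matrix $(g_{s'}-sg_{s'})$ is invertible near $y$, and outside a small set. Solving \eqref{adj1}, we find rational functions $A_s^*$ with $\tilde A_s\,s\mu=A_s^*\mu$ outside a small set. Substituting back gives $D^*g=\partial_{\bar\xi}g+\sum_sA_s^*(g-sg)$ for every $g$.

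If $\xi$ is real and $D^*=D$, then \eqref{adj1} reads $\sum_s(g-sg)(\tilde A_s\,s\mu-A_s\mu)=0$. Inverting the same matrix near each $y\in U$ gives the first relation in \eqref{pearson}. The second is then \eqref{adj0} with $g=1$.
\end{proof}

For real $\tau$, the operator $\frac12(D+D^*)+\frac{\tau}{2i}(D-D^*)$ is a symmetric Dunkl operator with vector $\operatorname{Re}\xi+\tau\operatorname{Im}\xi$. If $\xi$ is generic, so is this vector for all but countably many $\tau$. The new operator is diagonal in the basis $E_\lambda$ whenever $D$ is. It is therefore enough to treat symmetric operators.

\begin{pr}\label{P4}
Let $D$ be a symmetric Dunkl operator with real generic vector $\xi$ that preserves every $\cV_t$. Then there are a finitely supported real function $k$ on the mirrors of $S$, and constants $C>0$ and $\gamma_s$, such that
\begin{equation}\label{normal}
d\mu=Cw_k\,dx,\qquad D=D_\xi+\sum_{s\in S}\gamma_s(1-s),\qquad r_s=\frac{sw_k}{w_k},
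\end{equation}
with $w_k$ and $D_\xi$ given by \eqref{wk}. Moreover,
\begin{equation}\label{nonpar}
k_{sH}=k_H\quad\text{if $s\in S$ and $H$ is not parallel to the mirrors of $s$.}
\end{equation}
\end{pr}

\begin{proof}
\emph{Step 1: the residues of $B$ are constant.}
Let $H$ be a mirror of $s\in S$, and let $\kappa_H$ be the restriction of $(\chi_H-1)A_s$ to $H$. The restrictions of $(\chi_H-1)\tilde A_s$ and $(\chi_H-1)B$ are then $\bar\kappa_H$ and $2\operatorname{Re}\kappa_H$.

Outside a small set we have $s\mu=r_s\mu$. Apply $s$ to the equation $\partial_\xi\mu=B\mu$ and combine the two equations. With $\eta=\xi+s\xi$, this gives
\[
\partial_\eta\mu=B'\mu,\qquad B'=B+sB-\frac{\partial_{s\xi}r_s}{r_s}.
\]
The function $B'$ has no pole along $H$. Indeed the simple poles of $B$ and $sB$ cancel, and $r_s$ has order zero along $H$. Since $\partial_\xi$ and $\partial_\eta$ commute, $\partial_\eta B=\partial_\xi B'$. The vector $\eta$ is tangent to $H$, so it follows that $\partial_\eta\operatorname{Re}\kappa_H=0$.

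Now $\ip\lambda\eta=\ip{\lambda+s\lambda}{\xi}$ vanishes only for $\lambda\in\Z\alpha_H$, so the flow of $\eta$ is dense in $H$. Hence $\operatorname{Re}\kappa_H=k_H\ip{\alpha_H}\xi$ for a real constant $k_H$. Put $k_H=0$ on all other mirrors.

The function $B-\partial_\xi\log w_k$ has no poles and is purely imaginary on $T$. As $\xi$ is generic, it equals $\ell+\partial_\xi p$, where $\ell$ is a constant and $p$ is a real-valued Laurent polynomial without constant term.

\smallskip
\emph{Step 2: an invariant measure.}
Put $w=e^pw_k$. Let $\nu$ be the measure equal to $w^{-1}\mu$ on $U$ and to zero elsewhere. Then $\nu\ne0$, and
\begin{equation}\label{flow}
\partial_\xi\nu=\ell\nu\quad\text{on }U .
\end{equation}
Locally on $U$, then, $\nu$ is a superposition of absolutely continuous measures on flow lines. A nonzero Laurent polynomial has isolated zeros on every flow line, so $\nu$ vanishes on small sets.

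Let $s\in S$. Outside a small set, $s\nu=\rho\nu$ with $\rho=r_sw/sw$. Applying $s$ to \eqref{flow} gives $\partial_{s\xi}\nu=(\ell-F)\nu$, where
\[
F=\frac{\partial_{s\xi}\rho}{\rho}
=\frac{\partial_{s\xi}r_s}{r_s}+\partial_{s\xi}(p-sp)+\sum_H(k_H-k_{sH})\ip{\alpha_H}{s\xi}c_H .
\]
Commuting $\partial_\xi$ and $\partial_{s\xi}$ shows that $\partial_\xi F=0$. Hence the rational function $F$ is constant.

An irreducible Laurent polynomial $\pi$ cannot divide $\partial_{s\xi}\pi$. If it did, comparing Newton polytopes would show that the quotient is constant, and $\pi$ would be a monomial because $s\xi$ is generic. So the absence of poles in $F$ determines all zeros and poles of $r_s$:
\[
r_s=\text{const}\cdot z^\gamma\prod_H(1-\chi_H)^{2(k_{sH}-k_H)}\qquad\text{for some }\gamma\in X.
\]
It follows that $\partial_{s\xi}(p-sp)$ is constant, whence $p=sp$. Thus $|\rho|$ is constant. The definition of $r_s$ gives $|\rho|\cdot s|\rho|=1$, so $|\rho|=1$. Both $\nu$ and $s\nu$ are positive and vanish on small sets. Therefore $s\nu=\nu$.

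\smallskip
\emph{Step 3: $\nu$ is a multiple of $dx$.}
Let $V_1$ be the span of the normals of $S$, let $V_0=V_1^\perp$, and let $\xi_0$ be the projection of $\xi$ on $V_0$. Choose a finite union $Y$ of mirrors, with normals in $V_1$, that contains the complements of $U$ and of all the sets $sU$, $s\in S$. The set $Y$ is invariant under translation by $V_0$.

Off $Y$ we have $\partial_\xi\nu=\partial_{s\xi}\nu=\ell\nu$. The vectors $\xi-s\xi$ span $V_1$, so off $Y$
\[
\partial_\eta\nu=0\quad(\eta\in V_1),\qquad \partial_{\xi_0}\nu=\ell\nu .
\]
Test the last equation against a smooth $V_0$-invariant function with compact support in $T\setminus Y$ and positive $\nu$-integral. This gives $\ell=0$.

The linear parts of $S$ generate a finite group, since they are orthogonal and preserve $X$. Averaging over this group shows that the projection on $V_0$ of any $\lambda\in X$ has a nonzero integer multiple in $X$. Hence $\ip\lambda{\xi_0}=0$ only if $\lambda\perp V_0$. By Kronecker's theorem, the closure of $\R\xi_0$ in $T$ contains the image of $V_0$. So all derivatives of $\nu$ vanish off $Y$, and $\nu$ has a constant density on each component of $T\setminus Y$.

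Consider two components adjacent along a piece of a mirror. If this is a mirror of some $s\in S$, the two densities agree because $s\nu=\nu$. Otherwise a general point of the piece lies in $U$, and they agree by \eqref{flow}, since $\xi$ is transversal to every mirror. We conclude that $\nu=C\,dx$. In particular $\rho=1$, that is, $r_s=sw/w$.

\smallskip
\emph{Step 4: the operator.}
At a general point of a mirror $H$ of $s$, the quotient $sw/w$ equals $1$. If $\kappa_H\not\equiv0$, it also equals $\kappa_H/\bar\kappa_H$. Hence $\kappa_H=k_H\ip{\alpha_H}\xi$ in all cases.

The operator $D-D_\xi$ therefore has Laurent polynomial coefficients, and these are constants by Lemma \ref{L1}(iii). Then $B-\partial_\xi\log w_k$ is constant, so $p=0$. Also $r_s=sw_k/w_k$ is a function of $\chi_H$ alone, where $H$ is a mirror of $s$. This gives \eqref{nonpar}.

\smallskip
\emph{Step 5: there is no mass outside $U$.}
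We know that $d\mu=Cw_k\,dx$ on $U$, so $w_k$ is integrable. It remains to prove that $\mu(H)=0$ for every mirror $H$. For $y\in T$, define a self-adjoint map of $V$ by
\[
M_y\eta=\eta+\sum_{H'\ni y}k_{H'}\ip{\alpha_{H'}}{\eta}\,\alpha_{H'}^\vee .
\]
Let $g$ be a Laurent polynomial and put $f_n=n^{-1}g\cdot\bigl((1+\chi_H)/2\bigr)^{2n}$. The sequence $f_n$ is bounded in $C^1(T)$ and tends to $0$ uniformly. Hence $Df_n$ is uniformly bounded, and $Df_n(y)=(\partial_{M_y\xi}f_n)(y)+o(1)$ for each $y$. The limit is $g(y)\ip{\alpha_H}{M_y\xi}$ on $H$, and $0$ off $H$. Since $\int Df_n\,d\mu=(f_n,D1)=0$ and $g$ is arbitrary, dominated convergence gives
\begin{equation}\label{mass}
\ip{M_y\alpha_H}{\xi}=0\qquad\text{for $\mu$-almost every }y\in H .
\end{equation}

Suppose that $k_H\ne0$ and $y\in H$. Consider the mirrors through $y$ with nonzero exponent. By \eqref{nonpar}, their reflections permute them and preserve their exponents. They split into mutually orthogonal classes $I$, one for each irreducible factor of the finite reflection group they generate. Let $V_I$ be the span of the normals in $I$, and $d_I$ its dimension.

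The map $M_y$ commutes with this group, so it is a scalar on $V_I$. Taking the trace shows that the scalar is
\[
\frac1{d_I}\Bigl(d_I+2\sum_{H'\in I}k_{H'}\Bigr).
\]
Near $y$, the weight $w_k$ is comparable to a product of homogeneous functions on the spaces $V_I$, of degrees $2\sum_{H'\in I}k_{H'}$. Its integrability forces each of these scalars to be positive.

Thus $M_y\alpha_H$ is a positive multiple of $\alpha_H$, and \eqref{mass} gives $\mu(H)=0$. Consequently $M_y$ is the identity for $\mu$-almost every $y$. Now \eqref{mass} gives $\mu(H)=0$ for all the other mirrors as well.
\end{proof}

\begin{proof}[Proof of part {\rm(B)}]
Let $D$ be as in Proposition \ref{P4} and diagonal in the basis $E_\lambda$. Both $D$ and $D_\xi$ are triangular in the CMV order, hence so is $\sum_s\gamma_ss$.

Fix a normal $\alpha$. If $\ip\lambda\alpha>0$, the mirror image of $\lambda$ along $\alpha$ comes after $\lambda$. So the sum of $\gamma_s\psi_s(\lambda)$ over the $s$ with normal $\alpha$ vanishes on a half-space. A half-space contains a translate of every finite set, so independence of characters gives $\gamma_s=0$. Thus $D=D_\xi$ and $\tilde A_s=A_s$. By \eqref{normal}, $sw_k=w_k$ for all $s\in S$, and $w_k$ is a sieved Jacobi weight.

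For uniqueness, let $D'$ be a Dunkl operator with vector $\xi'$ that is diagonal in the basis $E_\lambda$, and put $Z=D'-D_{\xi'}$. Take $\xi$ real and generic. The operators $D_\xi+Z+Z^*$ and $D_\xi+i(Z-Z^*)$ are symmetric and diagonal, with vector $\xi$. Since $\mu$ determines $k$, the preceding argument shows that both equal $D_\xi$. Hence $Z=0$.
\end{proof}

\section{Reflections that do not preserve the weight}

We keep the notation of Proposition \ref{P4} and complete the proof of part (A). Call $s\in S$ \emph{defective} if $sw_k\ne w_k$.

\begin{lemma}\label{L3}
Let $s=s_H$ be defective and write $\chi=\chi_H$. Then $s$ has a second mirror $H'=\{\chi=-1\}$. There is $\theta$ with $\sin\theta\ne0$ such that $k\circ s-k$ equals $\pm1$ on the mirrors $\{\chi=e^{\pm i\theta}\}$ and vanishes on all others, and
\begin{equation}\label{tan}
k_H=-k_{H'}\tan^2(\theta/2)\ne0 .
\end{equation}
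Every mirror with nonzero exponent is parallel or perpendicular to $H$.
\end{lemma}

\begin{proof}
By \eqref{normal}, $A_s=P(\chi)/(\chi^2-1)$ and $\tilde A_s=\tilde P(\chi)/(\chi^2-1)$, where $P$ and $\tilde P$ are polynomials of degree at most two. Moreover
\[
\frac{P(\chi)}{\tilde P(\chi)}=\prod_K|1-\chi_K|^{2(k_{sK}-k_K)},
\]
the product being over all mirrors $K$. This function is nonnegative for $|\chi|=1$, so its zeros and poles there have even order. The function $k\circ s-k$ is nonzero and odd under $s$. Hence there is exactly one double zero $e^{i\theta}$ and one double pole $e^{-i\theta}\ne e^{i\theta}$, and $P$ is a multiple of $(\chi-e^{i\theta})^2$.

It follows that $A_s$ has poles at both $\chi=1$ and $\chi=-1$. Its residues there are $k_H\ip{\alpha_H}\xi$ and $-k_{H'}\ip{\alpha_H}\xi$. Therefore $k_H/k_{H'}=P(1)/P(-1)$, which is \eqref{tan}.

Suppose that $t$ is the reflection in a mirror $L$ with $k_L\ne0$, where $L$ is neither parallel nor perpendicular to $H$. Then $t\in S$. Also $sts\in S$, since $k_{sL}=k_L$ by \eqref{nonpar}. For $K$ parallel to $H$, the mirror $tK$ is parallel to neither $H$ nor $L$. Applying \eqref{nonpar} to $t$, $s$ and $sts$ in turn gives
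\[
k_K=k_{tK}=k_{stK}=k_{(sts)stK}=k_{sK}.
\]
So $s$ would not be defective.
\end{proof}

Let $\alpha_1,\dots,\alpha_m$ be the distinct normals of the defective reflections. By Lemma \ref{L3} and \eqref{split}, there is an orthogonal decomposition $X=X_0\oplus\Z\alpha_1\oplus\dots\oplus\Z\alpha_m$. Every other normal of a mirror with nonzero exponent lies in $X_0$. So $w_k$ is the product of a sieved Jacobi weight with normals in $X_0$ and of integrable weights on $m$ circles. The next lemma identifies the latter and finishes the proof of the theorem.

On a circle, call a pair $\pm\zeta$ an \emph{axis} if $k_\zeta$ or $k_{-\zeta}$ is nonzero. The axis is \emph{symmetric} if the reflection $z\mapsto\zeta^2/z$ preserves $k$. It is \emph{defective} if this reflection changes $k$ as in Lemma \ref{L3}, with $\chi=z/\zeta$, and \eqref{tan} holds. The two ends of a defective axis have exponents of opposite signs.

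\begin{lemma}\label{L4}
Let $k>-\frac12$ be a finitely supported function on the circle. Suppose that every axis is symmetric or defective, and that at least one is defective. Then $w_k$ is a sporadic weight, up to rotation.
\end{lemma}

\begin{proof}
The reflection in $\pm\zeta$ changes the moment $\beta=\sum_zk_zz$ into $\zeta^2\bar\beta$. For a defective axis the change is $2i\zeta\sin\theta\ne0$, so $\beta\ne0$. A symmetric axis satisfies $\zeta^2=\beta/\bar\beta$. Hence there is at most one symmetric axis.

Let $Z=\{z:k_z\notin\Z\}$. One end of each defective axis has its exponent in $(-\frac12,0)$, and so lies in $Z$. The set $Z$ is stable under the reflection in every axis, in particular under the reflection through each of its own points. Its points are therefore equally spaced.

After a rotation, $Z\cup(-Z)$ is the set $\Omega$ of $2n$-th roots of unity, for some $n\geq1$. It carries $n$ axes, which we call principal. Any other axis is symmetric, so there is at most one such extra axis. The principal reflections have two orbits in $\Omega$, namely $z^n=1$ and $z^n=-1$. Any two points of one orbit are exchanged by exactly one principal reflection. The reflection in an extra axis preserves $\Omega$ and is not principal, so it exchanges the two orbits.

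Let $n=1$. The axis $\pm1$ is defective, so $k$ is nonzero somewhere off it and there is an extra axis. This forces $k_1=k_{-1}$, a contradiction.

Let $n=2$, and say the axis $\pm1$ is defective. Then $k_1\ne k_{-1}$, so the axis $\pm i$ is defective with $\theta=\pm\pi/2$. By \eqref{tan}, $k_i=-k_{-i}\ne0$. The reflection in $\pm1$ then gives $|k_i-k_{-i}|=1$. So one exponent equals $-\frac12$, a contradiction.

Let $n\ge3$. Summing over the principal reflections $R$, we have
\begin{equation}\label{count}
0<\sum_R\sum_z|k_{Rz}-k_z|\le2n .
\end{equation}
If $k$ is not constant on an orbit, it takes two values there, and they differ by $1$. That orbit contributes $2j(n-j)\ge2(n-1)$ to \eqref{count}, where $j$ is the number of points with the larger value. If there is an extra axis, one of its ends carries a nonzero integer exponent. At least $n-1$ principal reflections move that end outside the support of $k$. The points outside $\Omega$ then contribute at least $2(n-1)$ as well. Since $4(n-1)>2n$, exactly one of these three contributions is nonzero.

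If there were an extra axis, $k$ would thus be constant on each orbit, and hence on $\Omega$. No axis could then be defective. So there is no extra axis, $k$ equals a constant $b$ on one orbit, and $0<j(n-j)\le n$ on the other.

If $n$ were even, the constant orbit would carry $n/2\ge2$ axes with equal exponents at both ends. They would all be symmetric, which is impossible. So $n$ is odd and $j\in\{1,n-1\}$. After a further rotation, there are $a\in\R$ and $\epsilon=\pm1$ such that
\[
k_1=a+\epsilon,\qquad k_z=a\quad(z^n=1,\ z\ne1),\qquad k_z=b\quad(z^n=-1).
\]
For $0<l<n$, the axis through $e^{2\pi il/n}$ is defective with $\theta=\pm2\pi l/n$. By \eqref{tan}, $a=-b\tan^2(\pi l/n)\ne0$. Comparing $l=1$ with $l=2$ gives $n=3$ and $a=-3b$.
\end{proof}

\section{Recurrence relations and the second order equation}

Let $\mu$ have the weight \eqref{root}, with Weyl group $W$. In several variables, orthogonality gives no immediate bound on the number of terms in the recurrence relations. The following proposition provides one. Together with \eqref{eig}, it shows that the $E_\lambda$ are bispectral.

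\begin{pr}
There is a constant $c$, depending only on $W$, with the following property. For all $\gamma,\lambda\in X$, the product $z^\gamma E_\lambda$ is a linear combination of those $E_{\lambda'}$ for which $\lambda'$ lies within distance $c|\gamma|$ of $W\lambda$. In particular, the number of terms is bounded independently of $\lambda$.
\end{pr}

\begin{proof}
Let $K_\lambda$ be the convex hull of $W\lambda$. We first show that the exponents of $E_\lambda$ lie in $K_\lambda$.

If all $k_H\ge0$, then $\ip{\tilde\lambda-\tilde\lambda'}{\lambda-\lambda'}\ge|\lambda-\lambda'|^2$, so the joint spectrum in \eqref{eig} is simple. Hence $E_\lambda$ is obtained from $z^\lambda$ by applying a polynomial in the $D_\xi$, and the claim follows from \eqref{nabla}. The general case follows by the continuation in $\tau$ used for Proposition \ref{P2}.

Thus, for a $W$-invariant compact convex set $K$, the $E_\lambda$ and the $z^\lambda$ with $\lambda\in K$ span the same space. Suppose $(z^\gamma E_\lambda,E_{\lambda'})\ne0$. Then $\lambda'$ lies within distance $|\gamma|$ of $K_\lambda$, and $\lambda$ lies within distance $|\gamma|$ of $K_{\lambda'}$. Let $\lambda_+,\lambda_+'$ be the dominant points of the two orbits. For $u$ in the dominant chamber, $\max_{y\in K_\lambda}\ip yu=\ip{\lambda_+}u$. Hence $|\ip{\lambda_+-\lambda'_+}{u}|\le|\gamma||u|$ for all such $u$. The chamber contains a basis of $V$, and the result follows.
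\end{proof}

Let $e_1,\dots,e_r$ be an orthonormal basis of $V$, and put
\[
\mathcal L=\sum_i\partial_{e_i}^2+\sum_Hk_H\Bigl(c_H\,\partial_{\alpha_H}+\frac{|\alpha_H|^2}{|1-\chi_H|^2}(1-s_H)\Bigr).
\]

\begin{pr}
The polynomial $E_\lambda$ satisfies
\[
\mathcal Lf=\Bigl(|\lambda|^2+\sum_Hk_H\,|\ip{\lambda}{\alpha_H}|\Bigr)f .
\]
So do its symmetrization and its antisymmetrization over $W$.
\end{pr}

\begin{proof}
Let $n=\ip\lambda{\alpha_H^\vee}\ge0$. The operator in parentheses in the definition of $\mathcal L$ sends $z^\lambda$ to
\[
|\alpha_H|^2z^\lambda\Bigl(\frac n2+\sum_{j=1}^{n-1}(n-j)\chi_H^{-j}\Bigr).
\]
For $n<0$, replace $n$ by $|n|$ and $\chi_H$ by $\chi_H^{-1}$. So $\mathcal L$ is triangular, with the stated diagonal entries.

The differential part of $\mathcal L$ is $w_k^{-1}\sum_i\partial_{e_i}w_k\partial_{e_i}$, and the coefficient of $s_H$ is real and $s_H$-invariant. Hence $\mathcal L$ is symmetric when the nonzero $k_H$ are large, and then in general by continuation. It is therefore diagonal in the basis $E_\lambda$. Finally, $\mathcal L$ commutes with $W$.
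\end{proof}

\section{Special cases}

\subsection{The circle}
For $r=1$, the sieved Jacobi weights are the rotations of \eqref{circle}. The Jacobi parameters of \cite{VZ} are $a-\frac12$ and $b-\frac12$. Formula \eqref{wk} becomes
\[
D_1=z\partial_z+\sum_{\zeta^{2N}=1}k_\zeta\,\frac{z}{z-\zeta}\,(1-s_\zeta),\qquad s_\zeta f(z)=f(\zeta^2/z),
\]
with $k_\zeta=a$ if $\zeta^N=1$ and $k_\zeta=b$ if $\zeta^N=-1$. Grouping $\zeta$ with $-\zeta$ gives the operator $L(N)$ of \cite{VZ}, for either parity of $N$. For $n\geq1$, its eigenvalues on $E_n$ and $E_{-n}$ are $n+N(a+b)$ and $-n$. Likewise $\mathcal L$ is the second order operator $H(N)$ of \cite{VZ}.

By part (B), $L(N)$ is the only Dunkl eigenoperator of these polynomials, up to a factor. Part (A) shows that if the eigenfunctions are allowed to be combinations of $\psi_{2n-1}$ and $\psi_{2n}$, then exactly the two families \eqref{spor} and their rotations have to be added.

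\subsection{The total degree}
Take $X=\Z^r$ and $\|\lambda\|=\sum_i|\lambda_i|$, the grading used for orthogonal Laurent polynomials in \cite{AM}. The isometries of this norm are the signed permutations. So the roots in \eqref{root} are multiples of the vectors $e_i$ and $e_i\pm e_j$, and each sporadic factor depends on a single coordinate. A typical weight is
\[
\prod_i|1-z_i^N|^{2a}|1+z_i^N|^{2b}\prod_{i<j}|z_i^N-z_j^N|^{2c}\,|1-z_i^Nz_j^N|^{2c},
\]
which corresponds to the operators of \cite{CY}. The same list of measures is obtained for $\|\lambda\|=\max_i|\lambda_i|$.

\section{Conclusion}

For operators of the form \eqref{D} with generic vector, the orthogonality measures are now known in every dimension and for every norm. One such equation forces the measure to be absolutely continuous and, apart from the sporadic factors, to come from an affine Weyl group. In the CMV case it also forces the existence of a full commuting family $D_\xi$.

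We have not treated operators of higher order, operators with a nonconstant leading part, or operators that contain translations or rotations as well as reflections. For those classes, the question raised in \cite{VZ} is not settled by the present paper.

\end{document}
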